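\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Zhat}{\hat{\bbZ}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\KO}{\operatorname{K_0}}
\newcommand{\Kvar}{\KO(\mathrm{Var}_k)}
\newcommand{\Kmot}{\KO(\mathrm{Mot}_k)}
\newcommand{\KmotQ}{\KO(\mathrm{Mot}_k)_{\bbQ}}
\newcommand{\Cor}{\mathrm{Cor}_k}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\VGW}{V\overset{G}{\twoheadrightarrow}W}

\title{Motives for perfect PAC fields by counting points in fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
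Halupczok, extending work of Denef and Loeser, attached a virtual Chow motive
to each definable set in the theory of PAC fields of characteristic zero with
a given pro-cyclic Galois group. We give a short proof of his theorem, including
the uniqueness statement for pseudo-finite fields.

The proof needs neither Galois stratifications nor motives with group action.
We write the indicator function of a definable set as a rational combination of
functions counting points in the fibers of quasi-finite maps, and we take the
same combination of the motives of the source varieties.
\end{abstract}

\maketitle

\tableofcontents

\section{Preliminaries}

\subsection{Introduction}

A variety over a field of characteristic zero has an Euler characteristic
$\chi_c$ in the Grothendieck ring of Chow motives \cite{GS}. Denef and Loeser
extended $\chi_c$ to sets definable in the theory of pseudo-finite fields
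\cite{DL,DL2}. Halupczok then treated all torsion-free pro-cyclic Galois groups,
and he characterized the map of Denef and Loeser by a single formula
\cite[Theorem~1.1]{Ha}.

The constructions we know of, including the relative ones in \cite{Ni} and
\cite{FLW}, share one plan. A definable set is described by a Galois
stratification. Each stratum gives a central function on a finite group, and
an equivariant theory of motives, originally that of del Ba\~no Rollin and
Navarro Aznar \cite{BN}, turns this function into a virtual motive. It remains to
check compatibility with refinements, with products and with definable
bijections. The last check is the delicate one. In \cite[Section~3.2]{Ha} it takes
a chain of reductions to a pair of covers, followed by a computation with
normalizers and induced characters.

We use a different description of definable sets. For a quasi-finite map
$Y\to\bbA^n$, let $n_Y$ be the function counting the rational points in the
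fibers. Over pseudo-finite fields, the indicator function of any definable set
$X$ can be written as $\sum c_i\,n_{Y_i}$ with $c_i\in\bbQ$, and we put
\[
\chi_c(X):=\sum c_i\,\chi_c(Y_i).
\]
This is well defined because rational representations are determined by their
characters (Proposition~\ref{prop:key}). The required properties then follow
from identities between numbers of points. In particular, the right hand side
does not involve the maps $Y_i\to\bbA^n$, so invariance under definable
bijections amounts to composing these maps with a projection. Uniqueness
comes from one sign-reversing involution.

Several ingredients are old. Lemma~\ref{lem:qe} is the quantifier elimination of
Kiefe \cite{Ki}, proved by the method of Ax \cite{Ax}, and
Lemma~\ref{lem:graph} is a form of algebraic boundedness (cf.\ \cite{CH}).
Computing the size of an image from tuples of points in its fibers is a familiar
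device over finite fields; see for instance \cite{CDM}. Denef and Loeser already
observed, using Artin's induction theorem, that their motives are rational
combinations of classes of varieties \cite[Section~2]{DL2}.
Proposition~\ref{prop:key} is a Gassmann--Sunada argument; for smooth projective
covers, compare \cite[Theorem~1.4]{AKMS}. Finally, the reduction of general Galois
groups to $\Zhat$ was pointed out in \cite[Section~1.2]{Ha}. We give it a
proof that does not use Galois covers. No result of \cite{DL}, \cite{DL2},
\cite{Ni} or \cite{Ha} is used in our proofs.

\subsection{The result in detail}

Throughout, $k$ is a field of characteristic zero and all fields contain $k$.
We write $\tilde K$ for an algebraic closure of $K$ and $\Gal(K)$ for its absolute
Galois group. A variety is a reduced separated scheme of finite type over $k$.
Preimages and fiber products carry their reduced structure.

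For a set $P$ of primes, put $\bbZ_P:=\prod_{p\in P}\bbZ_p$. These are the
torsion-free pro-cyclic groups. Let $T_P$ be the theory of PAC fields with
absolute Galois group $\bbZ_P$, in the language of rings with constants for $k$.
If $P$ consists of all primes, we write $T$ for $T_P$; its models are the
pseudo-finite fields.

A definable set is a formula up to equivalence modulo the theory. Definable
subsets of a variety are handled by cutting the variety into affine pieces.
The ring $\KO(T_P)$ is generated by the classes of definable sets. The relations
are additivity for disjoint unions and invariance under definable bijections,
and multiplication is given by Cartesian products. As in \cite{DL2}, the category
$\mathrm{Mot}_k$ of Chow motives has rational coefficients. We write
$\chi_c\colon\Kvar\to\Kmot$ for the ring homomorphism of \cite{GS}, and we put
$\KmotQ:=\Kmot\otimes\bbQ$.

A \emph{Galois cover} $\VGW$ is a finite \'etale $G$-torsor in which $V$ and $W$
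are integral and normal. Its \emph{split set} $X(\VGW,\{1\})$ is the definable set
whose $K$-points form the image of $V(K)$ in $W(K)$. These are the points with
trivial Artin symbol, which explains the notation of \cite{Ha}.

\begin{thm}[Halupczok]\label{thm:main}
For every set $P$ of primes, $\chi_c\colon\Kvar\to\Kmot$ extends to a canonical
ring homomorphism $\chi_c\colon\KO(T_P)\to\KmotQ$ such that
\[
\chi_c\bigl(X(\VGW,\{1\})\bigr)=\frac1{|G|}\,\chi_c(V) \tag{$*$}
\]
for each Galois cover for which $|G|$ is a product of primes from $P$.
If $\bbZ_P=\Zhat$, there is only one such homomorphism.
\end{thm}

Section~\ref{sec:tools} states the four published facts on which we rely, three
about PAC fields and one about motives, and derives what we need about definable
sets. Section~\ref{sec:proof} proves the theorem. Section~\ref{sec:open} comments
on uniqueness for other Galois groups.

\section{PAC fields, quantifier elimination and motives}\label{sec:tools}

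\subsection{PAC fields}

The following statements are Theorem~20.3.3, Theorem~23.1.1 and Corollary~11.2.5
of \cite{FJ}, in the special cases we need.

\begin{fact}\label{fact:pac}\leavevmode
\begin{enumerate}
\item Let $K$ and $K'$ be PAC fields that are regular extensions of $L$. If some
isomorphism $\Gal(K)\to\Gal(K')$ commutes with the restriction maps to $\Gal(L)$,
then $K$ and $K'$ are elementarily equivalent over $L$.
\item A field with pro-cyclic absolute Galois group has a regular extension that
is pseudo-finite.
\item Algebraic extensions of PAC fields are PAC.
\end{enumerate}
\end{fact}

In characteristic zero, $K/L$ is regular if and only if $L$ is algebraically closed
in $K$. Note that (2) applies to the fixed field of any automorphism of an
algebraically closed field.

For models $K,K'$ of $T_P$ that are regular over $L$, the isomorphism required in
(1) always exists. Indeed, the two surjections $\bbZ_P\to\Gal(L)$ have the same
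kernel $I$, since a closed subgroup of $\bbZ_P$ is determined by the quotient.
So they differ by a unit of the ring $\bbZ_P/I$, and this unit lifts to a unit of
$\bbZ_P$. Taking $L=K$, we see in particular that regular extensions of models of
$T_P$ are elementary.

\subsection{Definable sets}

Call a subset of $\bbA^n$ \emph{basic} if it is defined by $g(x)=0$ with
$g\in k[x]$, or by $\exists t\;f(x,t)=0$ with $f\in k[x][t]$ monic in $t$.
In both cases it is the \emph{image} of a finite morphism $Y\to\bbA^n$. By this we
mean that its $K$-points form the image of $Y(K)$, for every model $K$.

\begin{lem}\label{lem:qe}
Every $T_P$-definable subset of $\bbA^n$ is a Boolean combination of basic sets.
\end{lem}

\begin{proof}
Let $K,K'\models T_P$, and let $a\in K^n$ and $a'\in K'^n$ lie in the same basic
sets. By compactness it suffices to show that they have the same type.
They satisfy the same equations, so we may identify $a$ with $a'$. Let $L$ and $L'$
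be the algebraic closures of $F:=k(a)$ in $K$ and $K'$.

Rescaling the variable turns a monic polynomial over $F$ into a monic polynomial
over $k[a]$. Hence a polynomial over $F$ has a root in $L$ if and only if it has
one in $L'$. By the primitive element theorem and compactness, each of $L,L'$ embeds
into the other over $F$. An $F$-endomorphism of an algebraic extension is
surjective, so $L\cong L'$ over $F$. Now apply Fact~\ref{fact:pac}\,(1).
\end{proof}

\begin{lem}\label{lem:graph}
Let $\Gamma\subset\bbA^n\times\bbA^m$ be the graph of a $T$-definable function.
Then $\Gamma$ is covered by finitely many disjoint locally closed subvarieties, each
quasi-finite over $\bbA^n$.
\end{lem}

\begin{proof}
Let $K\models T$ and $(a,b)\in\Gamma(K)$. Let $E$ be the algebraic closure of $k(a)$
in $\tilde K$, and let $\sigma$ be a topological generator of $\Gal(K)$. Extend
$\sigma\otimes\sigma$ from the domain $\tilde K\otimes_E\tilde K$ to an automorphism
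of an algebraic closure of its fraction field. Let $K'$ be a pseudo-finite regular
extension of the fixed field. The two embeddings $x\mapsto x\otimes1$ and
$x\mapsto1\otimes x$ of $K$ into $K'$ are regular, hence elementary, and they agree
on $k(a)$. As $\Gamma$ is a graph, they agree on $b$. Thus $b\in E^m$.

Each $b_j$ is therefore a root of some $f_j(a,t)$, where $f_j\in k[x][t]$ has a leading
coefficient $h_j(x)$ with $h_j(a)\ne0$. The conditions $f_j(x,y_j)=0$ and
$h_j(x)\ne0$, for $1\le j\le m$, define a subvariety that contains $(a,b)$ and is
quasi-finite over $\bbA^n$. By compactness, finitely many such subvarieties cover
$\Gamma$. Partition their union into locally closed pieces.
\end{proof}

\subsection{Motives}

Let $\Cor$ be the category of finite correspondences with rational coefficients. Its
objects are the smooth varieties. A morphism $Y\to Y'$ is a $\bbQ$-linear combination
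of integral closed subvarieties of $Y\times Y'$ that are finite and surjective over a
component of $Y$. Voevodsky's category $\DM$ of geometric motives over $k$ with
rational coefficients comes with a functor $M\colon\Cor\to\DM$, and every variety $Y$
has a motive with compact support $M^c(Y)$ in $\DM$.

\begin{fact}\label{fact:mot}
If $Y$ is smooth of pure dimension $d$, then $M^c(Y)\cong M(Y)^\vee(d)[2d]$
\cite[Theorem~4.3.7]{Vo}. There is a homomorphism $\KO(\DM)\to\Kmot$ that sends
$[M^c(Y)]$ to $\chi_c(Y)$ for every variety $Y$ \cite[Section~6]{Bo}.
\end{fact}

We use only the following consequence: \emph{smooth varieties of the same pure
dimension that are isomorphic in $\Cor$ have the same image under $\chi_c$.}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Counting functions}

\begin{defn}
Let $Y\to W$ be a quasi-finite morphism of varieties. For $K\models T$ and
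$w\in W(K)$, put
\[
n_Y(K,w):=|Y_w(K)|,
\]
where $Y_w$ is the fiber over $w$. A \emph{counting function} on $W$ is a $\bbQ$-linear
combination of such functions.
\end{defn}

We have $n_W=1$, $n_{Y\sqcup Y'}=n_Y+n_{Y'}$ and $n_{Y\times_WY'}=n_Yn_{Y'}$. So the
counting functions on $W$ form a $\bbQ$-algebra.

\begin{lem}\label{lem:count}
The indicator function $\one_X$ of a $T$-definable set $X\subset\bbA^n$ is a counting
function.
\end{lem}

\begin{proof}
Counting functions form an algebra, so by Lemma~\ref{lem:qe} we may assume that $X$ is
the image of a finite morphism $Y\to\bbA^n$. If its fibers have at most $d$ points, then
\[
\one_X=1-\prod_{j=1}^d\Bigl(1-\frac{n_Y}{j}\Bigr).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:key}
Let $Y$ and $Y'$ be quasi-finite over $W$. If $n_Y=n_{Y'}$, then
$\chi_c(Y)=\chi_c(Y')$.
\end{prop}

\begin{proof}
By additivity of $\chi_c$ and Noetherian induction, we may replace $W$ by a non-empty
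open subset. As the characteristic is zero, we may thus assume that $W$ is smooth, affine
and connected, and that $Y$ and $Y'$ are finite \'etale over $W$ (possibly empty).
Let $F:=k(W)$, and let $S$ and $S'$ be the geometric generic fibers of $Y$ and $Y'$.
These are finite $\Gal(F)$-sets.

Given $\sigma\in\Gal(F)$, choose a pseudo-finite regular extension $K$ of
$\tilde F^\sigma$, and let $w\in W(K)$ be the generic point. The algebraic closure of
$F$ in $K$ is $\tilde F^\sigma$, so $n_Y(K,w)$ is the number of fixed points of $\sigma$
on $S$. The same holds for $Y'$ and $S'$. The representations $\bbQ[S]$ and $\bbQ[S']$
thus have the same character, and so they are isomorphic.

The matrix of an equivariant map $\bbQ[S]\to\bbQ[S']$ is a rational function on the
finite set of orbits of $\Gal(F)$ in $S\times S'$. These orbits correspond to the
components of $Y\times_WY'$, which are finite \'etale over $Y$. So the matrix defines a
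morphism $Y\to Y'$ in $\Cor$. The identity matrix gives the diagonal, and matrix
multiplication gives composition. Indeed, the composite of components
$Z\subset Y\times_WY'$ and $Z'\subset Y'\times_WY''$ is the push-forward of the
\'etale $W$-scheme $Z\times_{Y'}Z'$, and its multiplicity at $(s,s'')$ is the number of
$s'$ with $(s,s')\in Z$ and $(s',s'')\in Z'$. Hence $Y\cong Y'$ in $\Cor$, and
Fact~\ref{fact:mot} finishes the proof.
\end{proof}

\begin{rem}
This is our only use of motives, and the source underlying the earlier proofs would
serve equally well. Choose a Galois cover $\VGW$ splitting $Y$ and $Y'$. By \cite{BN}
there are classes $\chi_c(V,\alpha)$, additive in the character $\alpha$, with
$\chi_c(V,\operatorname{Ind}_H^G1)=\chi_c(V/H)$. So $\chi_c(Y)$ depends only on the
character of $\bbQ[S]$. This can replace the last paragraph of the proof.
\end{rem}

\subsection{Existence of $\chi_c$ for pseudo-finite fields}\label{sec:psf}

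Let $X\subset\bbA^n$ be $T$-definable. Using Lemma~\ref{lem:count}, write
$\one_X=\sum c_i\,n_{Y_i}$, and define
\[
\chi_c(X):=\sum c_i\,\chi_c(Y_i)\in\KmotQ .
\]
This does not depend on the chosen expression. Given a linear relation between
functions $n_{Y_i}$, clear denominators and move the negative terms to the other side.
Taking disjoint unions, we obtain an equation $n_Y=n_{Y'}$, to which
Proposition~\ref{prop:key} applies. We now check the properties of $\chi_c$.

\smallskip
(1) \emph{Varieties and sums.} If $X$ is a locally closed subvariety, then $\one_X=n_X$,
so $\chi_c(X)$ has its usual value. Additivity follows from that of indicator functions.

\smallskip
(2) \emph{Products.} If $\one_X=\sum c_i\,n_{Y_i}$ and $\one_{X'}=\sum c'_j\,n_{Y'_j}$,
then $\one_{X\times X'}=\sum c_ic'_j\,n_{Y_i\times Y'_j}$. Hence
$\chi_c(X\times X')=\chi_c(X)\chi_c(X')$.

\smallskip
(3) \emph{Bijections.} Let $\Gamma\subset\bbA^n\times\bbA^m$ be the graph of a definable
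bijection $X\to X'$, and let $Z$ be the disjoint union of the subvarieties from
Lemma~\ref{lem:graph}. Then $\one_\Gamma=\one_\Gamma\cdot n_Z$. So we can write
$\one_\Gamma=\sum c_i\,n_{Y_i}$, where each map $Y_i\to\bbA^{n+m}$ factors through $Z$.
In particular each $Y_i$ is quasi-finite over $\bbA^n$. Summing over $b\in K^m$ gives
\[
\one_X(K,a)=\sum_b\one_\Gamma\bigl(K,(a,b)\bigr)=\sum_i c_i\,|(Y_i)_a(K)|.
\]
Therefore $\chi_c(X)=\sum c_i\,\chi_c(Y_i)=\chi_c(\Gamma)$. By symmetry,
$\chi_c(X')=\chi_c(\Gamma)$ too.

\smallskip
(4) \emph{Condition $(*)$.} A fiber of a Galois cover $\VGW$ has either $0$ or $|G|$
rational points. The indicator function of the split set is thus $n_V/|G|$.
This gives $(*)$ over each affine piece of $W$, and we add up.

\smallskip
By (1)--(3), $\chi_c$ is a ring homomorphism $\KO(T)\to\KmotQ$ extending the usual one.
This proves existence for $\Zhat$.

\subsection{Existence of $\chi_c$ for the other Galois groups}

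For $K\models T$, let $K_P$ be the fixed field of the direct factor $\bbZ_P$ of
$\Gal(K)\cong\Zhat$. It is a model of $T_P$ by Fact~\ref{fact:pac}\,(3). It is Galois
over $K$, and it contains exactly those finite extensions of $K$ whose degree has no
prime factor in $P$. Following \cite[Theorem~1.3]{Ha}, for a $T_P$-definable subset $X$
of a variety $W$ we put
\[
\theta(X)(K):=X(K_P)\cap W(K).
\]

\begin{lem}\label{lem:theta}
The operation $\theta$ induces a ring homomorphism $\KO(T_P)\to\KO(T)$. It preserves the
classes of varieties, and it preserves the split set of $\VGW$ if $|G|$ is a product of
primes from $P$.
\end{lem}

\begin{proof}
Clearly $\theta$ commutes with Boolean operations and products, and it preserves
varieties. A monic polynomial $f(a,t)\in K[t]$ has a root in $K_P$ if and only if it has
an irreducible factor over $K$ whose degree has no prime factor in $P$. This is a first
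order condition on $a$. By Lemma~\ref{lem:qe}, $\theta(X)$ is therefore $T$-definable
for every $X$.

A definable bijection $X(K_P)\to X'(K_P)$ with graph $\Gamma$ commutes with
$\Gal(K_P/K)$. So it restricts to a bijection of the fixed points,
$\theta(X)(K)\to\theta(X')(K)$, whose graph is $\theta(\Gamma)(K)$. Thus $\theta$ is well
defined on $\KO(T_P)$.

Finally, the residue field of a point in the fiber of $V$ over $w\in W(K)$ has degree
dividing $|G|$ over $K$. If $|G|$ is a product of primes from $P$, this field lies in
$K_P$ only if it equals $K$. So $w$ lifts to $V(K_P)$ if and only if it lifts to $V(K)$.
\end{proof}

Composing $\theta$ with the map of Section~\ref{sec:psf} gives a homomorphism
$\KO(T_P)\to\KmotQ$ with all the properties required in Theorem~\ref{thm:main}. It
depends on no choices.

\subsection{The uniqueness statement}

If $P$ consists of all primes, then $(*)$ prescribes the value on every split set.
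Uniqueness therefore follows from the next proposition, even among homomorphisms of
additive groups.

\begin{prop}\label{prop:gen}
For every $P$, the additive group $\KO(T_P)$ is generated by the split sets of Galois
covers.
\end{prop}

\begin{proof}
Let $B$ be the subgroup they generate.

First let a finite group $G$ act freely on a quasi-affine variety $V$. Write $V(K)/G$ for
the image of $V(K)$ in $(V/G)(K)$; its elements are the $G$-orbits in $V(K)$. This
definable set has its class in $B$. To see this, partition $V/G$ into smooth connected
subvarieties $W_i$, and choose a component $V_i$ of the preimage of each $W_i$.
Then $V_i\to W_i$ is a Galois cover. As $G$ permutes the components over $W_i$
transitively, a point of $W_i(K)$ lifts to $V(K)$ if and only if it lifts to $V_i(K)$.

The images of finite morphisms to $\bbA^n$ include $\bbA^n$ and the basic sets, and they
are closed under intersection (take fiber products). By Lemma~\ref{lem:qe} and
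inclusion--exclusion, such images generate $\KO(T_P)$. So it suffices to show that
$[X]\in B$ when $X$ is the image of a finite morphism $Y\to\bbA^n$.

For a sequence $\lambda=(\lambda_1,\dots,\lambda_l)$ of positive integers, let
$X_\lambda(K)$ be the set of tuples $(a;A_1,\dots,A_l)$, where $a\in X(K)$ and the $A_i$
are disjoint subsets of $Y_a(K)$ with $|A_i|=\lambda_i$. For $l=0$ this is $X(K)$.
For $l\ge1$ it is $V(K)/G$, where $V$ is the quasi-affine variety of
$(\lambda_1+\dots+\lambda_l)$-tuples of distinct points in one fiber of $Y$, and $G$ is
the product of the symmetric groups $S_{\lambda_i}$, which acts freely. Hence
$[X_\lambda]\in B$ for $l\ge1$. Only finitely many $X_\lambda$ are non-empty.

Define a map from the disjoint union of all $X_\lambda$ to itself as follows. If the
$A_i$ cover $Y_a(K)$, delete $A_l$; here $l\ge1$ because $Y_a(K)\ne\emptyset$.
Otherwise, append the complement of their union as $A_{l+1}$. This is a definable
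involution that changes the parity of $l$. Therefore
$\sum_\lambda(-1)^l[X_\lambda]=0$, that is,
\[
[X]=\sum_{\lambda:\ l\ge1}(-1)^{l-1}[X_\lambda]\in B.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The involution just used is the
standard one showing that the chains of a finite poset with a greatest element cancel
in pairs.

\begin{rem}
Our maps are the known ones. For $\Zhat$ this follows from uniqueness. For other groups it
then follows from \cite[Proposition~4.1]{Ha}, which says that the map constructed there is
the composite of $\theta$ with the map for $\Zhat$.
\end{rem}

\section{An open problem}\label{sec:open}

Halupczok asks whether $(*)$ also determines $\chi_c$ when $\bbZ_P\ne\Zhat$
\cite[Section~5.1]{Ha}. This is not part of Theorem~\ref{thm:main}, and we do not settle
it. By Proposition~\ref{prop:gen}, the question is whether the values on split sets are
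still forced when $|G|$ has a prime factor outside $P$.

\end{document}
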